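\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Density-Induced Strengthening of Pairs in the Strongly Attractive Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density dependence of the ground-state pair binding energy $\Delta$ is determined rigorously for the attractive Hubbard model at strong coupling in $d\ge2$ dimensions. Above an explicit coupling, the binding energy is at least $U-4dt$ at every particle number. The next term at large $U$ is found with its exact coefficient. It is proportional to $p^{2/(d+2)}$, where $p$ is the pressure of the pairs. At any fixed partial filling and large $U$, pairs are therefore bound more strongly than an isolated pair, by an amount of order $t(t/U)^{2/(d+2)}$. At half filling the result proves the Nagaoka-polaron law for the Mott gap of the repulsive model.
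\end{abstract}
\pacs{71.10.Fd, 74.20.Mn}
\maketitle

Fermions with a short-range attraction can bind into pairs well above the temperature at which they superconduct. The energy needed to break a pair then appears as a pseudogap in the spin response and in the single-particle spectrum. This mechanism has long been discussed for the underdoped cuprates. Its standard realization is the attractive Hubbard model \cite{Micnas,Randeria}, whose pairs can now be imaged in optical lattices \cite{Hartke}.

A basic question is how the binding energy $\Delta$ changes with the particle density $n$. Kyung, Klepfish, and Kornilovitch \cite{KKK} studied it on the square lattice in the self-consistent $T$-matrix approximation. At attraction $U=8t$ and temperature $t$, where $t$ is the hopping amplitude, they found that $\Delta$ falls monotonically and vanishes at $n\approx0.19$. They proposed that the decrease is generic and independent of dimension.

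Exact results have so far left the trend open. Lieb proved that the ground state at even particle number is a singlet \cite{Lieb}. Goto, Koma, and Yoshida bounded the energy of a class of one-fermion excitations at low density \cite{GKY}. The strongest result is due to Grover \cite{Grover}, who proved a gap on arbitrary graphs. On the hypercubic lattice, at chemical potential $\mu\le-U/2$, his theorem states that for $U>2(1+\sqrt2)W$ all ground states have $N_\up=N_\dn$ and
\begin{equation}
\Delta\ge2\sqrt{(-\mu-W)^2-2W^2},\qquad W=2dt .
\label{grover}
\end{equation}
At large $U$ and any partial filling the right side is $U-4dt+O(t^2/U)$, as for an isolated pair.

This Letter gives matching upper and lower bounds on $\Delta$ at strong coupling, and they show that density \emph{increases} the binding energy. The reason is that a fermion released from a pair reaches the bottom of its band only if it clears a cavity in the liquid of the remaining pairs. A spherical cavity of volume $v$ costs kinetic energy $t\lambda_dv^{-2/d}$, where $\lambda_d$ is the lowest Dirichlet eigenvalue of the ball of unit volume. It also costs work $pv$ against the pressure. Each of the two fragments thus pays
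\begin{equation}
\Phi(p)=\inf_{v>0}\big(t\lambda_dv^{-2/d}+pv\big)
=\frac{d+2}{2}\Big(\frac{2t\lambda_d}{d}\Big)^{1-\nu}p^{\nu},
\qquad \nu=\frac2{d+2}.
\label{Phi}
\end{equation}
This is the counterpart of the ferromagnetic bubble, or Nagaoka polaron, around a hole in an antiferromagnet \cite{Nagaoka,WA,SB}. The same variational problem governs the Wiener sausage \cite{DV}. The bubble is an old trial state, and White and Affleck gave numerical evidence that its energy is asymptotically correct \cite{WA}. We know of no earlier proof that no other state does better. Supplying that proof is the main task below.

Let $\Lambda$ be a periodic hypercubic lattice of even side $L\ge4$ in $d\ge2$ dimensions. The Hamiltonian is
\begin{equation}
H=\sum_eT_e-U\sum_xD_x,\qquad
T_{xy}=-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad
D_x=n_{x\up}n_{x\dn},
\end{equation}
where $e$ runs over nearest-neighbor bonds and $t,U>0$. We put $J=4t^2/U$. The letters $C$ and $c$ denote positive constants that depend only on $d$.

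Let $E(N_\up,N_\dn)$ and $E(N)$ be the lowest energies at the indicated particle numbers. For $A\subset\Lambda$, let $H_A$ contain the terms of $H$ inside $A$, and let $G_A$ be the lowest eigenvalue of $\tilde H_A=H_A-\mu N_A$. Write $G=G_\Lambda$, and let $G^{\rm odd}$ be the lowest eigenvalue of $\tilde H_\Lambda$ at odd $N$. The binding energy and the pressure are
\begin{equation}
\Delta=2\,(G^{\rm odd}-G),\qquad p(\mu)=-\lim_{L\to\infty}G/L^d .
\end{equation}
Thus $\Delta$ is twice the one-fermion threshold minus the energy $2\mu$ of a pair. It is the zero-temperature analogue of the quantity studied in Ref.~\cite{KKK}. For an isolated pair it reduces to the two-body value
\begin{equation}
\Delta_0=2E(1)-E(2)=U-4dt+O(J).
\label{Delta0}
\end{equation}
The density is $n=dp/d\mu$, or any subgradient where the convex function $p$ has a kink. Particle-hole symmetry sends $\mu\to-U-\mu$ and $n\to2-n$ and preserves $\Delta$. We therefore take $\mu\le-U/2$ throughout.

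\medskip
\noindent\textbf{Theorem 1.} \emph{Let $U\ge620\,d^2t$. For all $N_\dn\le N_\up<L^d$,}
\begin{equation}
E(N_\up+1,N_\dn)\ge E(N_\up,N_\dn)-2dt .
\label{add}
\end{equation}
\emph{Consequently $\Delta\ge-2\mu-4dt$, and for every even $N<2L^d$}
\begin{equation}
2E(N+1)-E(N)-E(N+2)\ge U-4dt .
\label{canon}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{There is $\zeta=\zeta(d)>0$ such that, for $U\ge Ct$, $L\ge U/t$, and all $\mu\le-U/2$,}
\begin{equation}
\Big|\,\Delta-\big[-2\mu-4dt+2\Phi(p(\mu))\big]\Big|\le Ct\,(t/U)^{\nu+\zeta}.
\label{main}
\end{equation}

Inequality (\ref{add}) says that an extra fermion never binds to the system. It is an equality for the empty lattice. In its range of couplings it removes the term $2W^2$ from Eq.~(\ref{grover}). We show below that $p$ is of order $J$ at any fixed partial filling. The term $2\Phi$ in Eq.~(\ref{main}) is then of order $t(t/U)^\nu$ and dominates both the error and all corrections of order $J$.

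The proofs begin with the motion of one marked fermion. Let $q_x$ project on single occupancy of $x$, and let $b_x^\dagger=(-1)^xc^\dagger_{x\up}c^\dagger_{x\dn}$, where $(-1)^x$ is the sublattice sign. For a bond or a cube $B$, let $\Pi_B$ project the state of $B$ on the span of the vectors $(\sum_{x\in B}b_x^\dagger)^k|0\rangle$, $k\ge0$. These states have no singly occupied site and are symmetric under permutations of sites, in the basis built from the $b_x^\dagger$. Put $K_e=1-\Pi_e$. Since $T_{xy}$ commutes with $b_x^\dagger+b_y^\dagger$ \cite{Yang},
\begin{equation}
T_e\Pi_e=0,\qquad
T_{xy}\,c^\dagger_{x\up}|0\rangle=-t\,c^\dagger_{y\up}|0\rangle,\qquad
T_{xy}\,c^\dagger_{x\up}b_y^\dagger|0\rangle=-t\,c^\dagger_{y\up}b_x^\dagger|0\rangle .
\label{eta}
\end{equation}
The remaining paired state of a bond is $2^{-1/2}(b_x^\dagger-b_y^\dagger)|0\rangle$. The operator $T_{xy}$ maps it to a spin singlet whose two components each have norm $\sqrt2\,t$. In particular $\|T_e\|=2t$.

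Let $\cF_x$ be the subspace of Fock space in which $x$ holds a single fermion, with spin up. A marked state is an element $\psi=(\psi_x)$ of the external direct sum $\cM=\bigoplus_x\cF_x$. For neighbors $x,y$, let $V_{yx}:\cF_x\to\cF_y$ be $-T_{xy}/t$ followed by projection on $\cF_y$. It vanishes when $y$ is singly occupied. Otherwise, by Eq.~(\ref{eta}), it interchanges the contents of $x$ and $y$ with a plus sign. Define
\begin{equation}
\cH=\bigoplus_xH_{\Lambda\setminus x},\qquad
\cE(\psi)=\sum_{\langle xy\rangle}\Big[\|\psi_x\|^2+\|\psi_y\|^2-2\,{\rm Re}\langle\psi_y,V_{yx}\psi_x\rangle\Big].
\end{equation}
We also write $\cE$ for the operator of this quadratic form. Since $V_{xy}=V_{yx}^\dagger$ and $\|V_{yx}\|\le1$, each bracket is at least $\|\psi_y-V_{yx}\psi_x\|^2$, for either order of $x$ and $y$. It is also at least $(\|\psi_x\|-\|\psi_y\|)^2$.

The first lemma says that a slow fermion must have symmetric surroundings. It is a quantitative form of Nagaoka's loop argument \cite{Nagaoka}.

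\medskip
\noindent\textbf{Lemma 1.} \emph{If the nearer end of the bond $e$ is $j\ge1$ steps from the origin, then}
\begin{equation}
a(e)^2\equiv\sum_x\|K_{x+e}\psi_x\|^2\le(j+4)^2\,\cE(\psi).
\label{loop}
\end{equation}

\emph{Proof.} Suppose first that $e$ and the origin lie on one plaquette. Let $O$ be the product of the four operators $V$ that carry the mark from $x$ around the translated plaquette. It vanishes if any of the other three sites is singly occupied, and otherwise permutes their contents cyclically. Hence $1-O$ is normal, and its nonzero eigenvalues have modulus $1$ or $\sqrt3$. A cyclically invariant state of three two-level systems is fully symmetric, so $K_{x+e}$ annihilates the kernel of $1-O$. Therefore $\|K_{x+e}\psi_x\|\le\|(1-O)\psi_x\|$.

The last norm is at most the sum of the four terms $\|\psi_{y'}-V_{y'y}\psi_y\|$ around the plaquette. Let $\cE_1,\cE_2$ be the parts of $\cE(\psi)$ from bonds along the two directions of the plaquette. Minkowski's inequality gives $a(e)\le2(\sqrt{\cE_1}+\sqrt{\cE_2})\le3\sqrt{\cE(\psi)}$.

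Next let $u$ be a unit vector that is not an end of $e$. Then $K_{x+e}$ commutes with $V_{x,x+u}$, so $a(e)\le a(e-u)+\sqrt{\cE(\psi)}$. A site sharing a plaquette with $e$ can be reached from the origin in at most $j+1$ steps that avoid $e$. This proves Eq.~(\ref{loop}). $\square$

\medskip
The Hubbard model has no distinguished fermion, since virtual pair breaking produces an extensive number of singly occupied sites. To single one out we follow a world line of spin, using the regrouping of histories of Refs.~\cite{ALSSY,Grover}. Reference \cite{Grover} bounds each line separately by a product of norms, which discards the effect sought here. We instead sum the forward motion exactly and control the rest by Lemma 1.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\alpha=620\,d^2t/U\le1$, $N_\dn\le N_\up<L^d$, $N=N_\up+N_\dn$, and $E=E(N_\up,N_\dn)$. Let $\cM'\subset\cM$ be the subspace in which the unmarked sites hold $N$ fermions, with spin imbalance at least $N_\up-N_\dn$ in absolute value. Then $\cH\ge E$ on $\cM'$, and}
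\begin{equation}
E(N_\up+1,N_\dn)\ge z_0\equiv\min\Big\{E,\ \inf{\rm spec}_{\cM'}\big[\cH+(1-\alpha)t\cE\big]-2dt\Big\}.
\label{reduce}
\end{equation}

\emph{Proof.} Let $S$ be a set of $2k+1$ sites. On states of $\Lambda\setminus S$ with $N-2k$ fermions and imbalance as above,
\begin{equation}
H_{\Lambda\setminus S}\ge E+kU .
\label{refill}
\end{equation}
To see this, put pairs on $k$ sites of $S$ and leave the others empty. Bonds touching $S$ then have zero mean energy. The resulting $N$-particle state has energy at least $E$, by spin-rotation symmetry. The case $k=0$ gives $\cH\ge E$.

Expand $e^{-\beta H}$ in the hopping, fixing $n_{x\up}-n_{x\dn}$ at every site between hops. In finite volume this expansion converges absolutely. A hop changes the parity of both its sites and conserves their total spin imbalance. The time intervals of single occupancy, joined by hops, therefore form disjoint curves without branches. Orient the up-spin segments forward in time and the down-spin segments backward. The total imbalance $M$ then equals the number of curves from time $0$ to time $\beta$ minus the number from $\beta$ to $0$.

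Multiply each history by this identity, and sum first over all histories that contain a given curve. While the curve occupies a set $S$, no other hop touches $S$, and the other sites evolve with $H_{\Lambda\setminus S}$. Each hop of the curve contributes $-T_e$ between the projectors that the curve prescribes. This factor has norm $t$ if the curve keeps its direction in time. It has norm $\sqrt2\,t$ if the curve turns, that is, if two of its segments are created or annihilated.

Consider a curve from $0$ to $\beta$. It has $|S|=1$ near both ends of the time interval. As long as $|S|=1$, the sum over its moves is generated by $\cH+t\cE-2dt$. Call each maximal time interval with $|S|\ge3$ an excursion. The curve crosses the time slices just before and just after an excursion only once. Hence the excursion is a connected piece of the curve, and excursions can be chosen independently of one another.

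Let $\Sigma(z)$ be the operator on $\cM$ obtained by summing all excursions, with a factor $e^{z\tau}$ for duration $\tau$. For large negative ${\rm Re}\,z$, the Laplace transform in $\beta$ is a geometric series in $\Sigma$, and
\begin{equation}
M\,(H-z)^{-1}=I^\dagger\big[\cH+t\cE-2dt-z-\Sigma(z)\big]^{-1}I-(\text{spin-reversed term}).
\label{resolvent}
\end{equation}
Here $(I\Psi)_x$ is the projection of $\Psi$ on $\cF_x$. In the sector $(N_\up+1,N_\dn)$ we have $M\ge1$. The unmarked sites have absolute imbalance $M-1$ in the first term and $M+1$ in the second. Both terms thus involve the bracket only on the invariant subspace $\cM'$.

We now bound $\Sigma(z)$ on $\cM'$ for ${\rm Re}\,z\le E$. An excursion with $m\ge2$ hops is specified by its initial site, its $m$ lattice steps, the hops at which it turns, and the durations of the $m-1$ segments between hops. Since $k\ge(2k+1)/3$ for $k\ge1$, Eq.~(\ref{refill}) bounds its propagators, together with $|e^{z\tau}|$, by $\exp(-\frac U3\int|S|\,d\tau')$. Each duration therefore integrates to at most $3/U$. The number of turns is even and nonzero, so the choices of turns have total weight
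\[
\tfrac12\big[(1+\sqrt2)^m+(1-\sqrt2)^m\big]-1\le2\cdot3^{m-2}.
\]
The norms of all $m$-hop excursions from a given site thus sum to at most
\[
w_m=2\cdot3^{m-2}\,(2dt)^m\Big(\frac3U\Big)^{m-1}=\frac{24d^2t^2}{U}\Big(\frac{18dt}{U}\Big)^{m-2}.
\]

The earliest event of an excursion is a creation. It occurs on a bond $e$ that does not contain the marked site and is at most $m-1$ steps from it. Since $T_e=T_eK_e$, the excursion operator carries a factor $K_e$ on the right. In the same way the latest event supplies a factor $K_{e'}$ on the left, where $e'$ is between $1$ and $m-1$ steps from the final marked site. For each shape of excursion we sum over translations, using the Cauchy--Schwarz inequality and Lemma 1. This gives
\begin{equation}
|\langle\psi,\Sigma(z)\psi\rangle|\le\sum_{m\ge2}(m+3)^2w_m\,\cE(\psi)\le\alpha t\,\cE(\psi).
\end{equation}
In the last step $18dt/U<0.015$, so that $\sum_m(m+3)^2(18dt/U)^{m-2}<25.6$.

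The bracket in Eq.~(\ref{resolvent}) is therefore analytic for ${\rm Re}\,z<z_0$, and its Hermitian part is strictly positive there. Its inverse is analytic in that half-plane. Since $M\ne0$, the resolvent $(H-z)^{-1}$ has no pole there. $\square$

\medskip
\emph{Proof of Theorem 1.} Since $\cH\ge E$ and $\cE\ge0$, Lemma 2 gives Eq.~(\ref{add}). By spin-rotation symmetry, $E(N)$ is attained at the smallest possible imbalance. Hence $E(N+1)\ge E(N)-2dt$ for even $N$, which gives $\Delta\ge-2\mu-4dt$. The particle-hole relation $E(2L^d-N)=E(N)-U(L^d-N)$ turns the same inequality into $E(N+1)\ge E(N+2)+U-2dt$. The sum of the two is Eq.~(\ref{canon}). $\square$

\medskip
For Theorem 2 we need the price of making a region symmetric. It is the pressure times the volume, up to a surface term. It is essential that the surface term is of order $J$ rather than $t$.

\medskip
\noindent\textbf{Lemma 3.} \emph{One has $0\le p\le CJ$. If $\Omega\subset A\subset\Lambda$ and $\Omega$ is a disjoint union of cubes $B$ of side $\ell$, then}
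\begin{align}
G_{A\setminus\Omega}-G_A&\le(p+CJ/\ell)\,|\Omega|,\label{cavity}\\
\tilde H_A-G_A&\ge p\,\ell^d\sum_B\Pi_B-CJ|\Omega|/\ell .\label{cost}
\end{align}

\emph{Proof.} The on-site terms of $\tilde H_A$ are $-\mu q_x+(-2\mu-U)D_x$, with $-\mu\ge U/2$. Consider any Hamiltonian $H'$ obtained from $\tilde H_A$ by deleting bonds and lowering some coefficients of $q_x$ by at most $U/4$. Let $\Psi$ be a normalized ground state of $H'$, with energy $G'$.

Removing a site $x$ cannot lower $G'$, since $x$ may be left empty. The hopping terms at $x$ have total norm at most $4dt$ and reverse the parity of $x$. The equation $\langle q_x\Psi,(H'-G')\Psi\rangle=0$ thus gives $(U/4)\|q_x\Psi\|^2\le4dt\|q_x\Psi\|$. It follows that $U\langle q_x\rangle\le CJ$ and $|\langle T_{xy}\rangle|\le4t\|q_x\Psi\|\le CJ$. By the variational principle, applied in both directions, each deleted bond and each lowered coefficient changes the ground energy by at most $CJ$.

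Tile a large torus by cubes of side $\ell$. A product trial state gives the first inequality below, and cutting the bonds between cubes gives the second:
\begin{equation}
-p\,\ell^d\le G_B\le-p\,\ell^d+CJ\ell^{d-1}.
\label{tile}
\end{equation}
The case $\ell=1$ is $0\le p\le CJ$. Cutting the cubes of $\Omega$ out of $A$ gives Eq.~(\ref{cavity}).

For Eq.~(\ref{cost}), apply $T_{xy}\ge-(U/8d)\,q_x-8dJ$ to every bond that leaves a cube. Up to $CJ|\Omega|/\ell$, this bounds $\tilde H_A$ below by a decoupled Hamiltonian $H'_{A\setminus\Omega}+\sum_BH'_B$ of the type just considered. Its ground energy differs from $G_A$ by at most $CJ|\Omega|/\ell$. Hence
\[
\tilde H_A-G_A\ge\sum_B(H'_B-G'_B)-CJ|\Omega|/\ell .
\]
By Eq.~(\ref{eta}), the range of $\Pi_B$ is invariant under $H'_B$, which acts on it as $(-2\mu-U)\sum_xD_x\ge0$. Therefore $H'_B-G'_B\ge-G'_B\Pi_B\ge-G_B\Pi_B$, and Eq.~(\ref{tile}) completes the proof. $\square$

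\medskip
\emph{Proof of Theorem 2.} Set $t=1$. The natural length is $R=U^{1/(d+2)}$, for which $JR^d=4R^{-2}=4U^{-\nu}$. Put
\[
\kappa=(d+2)^2,\qquad\delta=R^{-1/(16\kappa)},\qquad\ell=\lceil\delta^{-d-1}\rceil .
\]
Let $r$ be the smallest multiple of $\ell$ with $r\ge R\delta^\kappa$, and let $s$ be the smallest multiple of $r$ with $s\ge R/\delta$. For large $U$ we have $\ell\ll r\ll R\ll s\ll L$ and $\ell/r\le CR^{-7/8}$. We show that
\begin{equation}
\Delta/2+\mu+2d=\Phi(p)+O(\delta R^{-2}),
\label{goal}
\end{equation}
which is Eq.~(\ref{main}) with $\zeta=1/[16(d+2)^3]$.

For the upper bound, let $p'=p+CJ/\ell$ be the coefficient in Eq.~(\ref{cavity}), and take the ball that is optimal for $\Phi(p')$. Its radius lies between $cR$ and $CR/\delta$. Average its normalized Dirichlet ground state over unit cubes to obtain a lattice function $u$. By Jensen's inequality the averaging does not increase the Dirichlet energy. By Poincar\'e's inequality $\sum u^2\ge1-CR^{-2}$.

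Cover the support of $u$ by a union $\Omega$ of cubes of side $\ell$, whose volume exceeds that of the ball by a factor of at most $1+C\ell/R$. Put one fermion in $\Omega$ in the orbital $u$, and put $\Lambda\setminus\Omega$ in a ground state of definite particle number. That number is even by Grover's theorem, which holds on every subgraph of $\Lambda$ \cite{Grover}. The product state is thus odd, and Eq.~(\ref{cavity}) gives
\[
\Delta/2+\mu+2d\le(1+C\ell/R)\,\Phi(p')\le\Phi(p)+C\delta R^{-2}.
\]
Here we used $\Phi(p')\le\Phi(p)+\Phi(CJ/\ell)$ and $\ell^{-\nu}\le\delta$.

For the lower bound, apply Lemma 2 with $N_\up=N_\dn$. It gives
\[
\Delta/2+\mu+2d\ge\min\{2d,\epsilon\},\qquad
\epsilon=\inf{\rm spec}\big[(1-\alpha)\cE+\cW\big],\qquad
\cW=\bigoplus_x(\tilde H_{\Lambda\setminus x}-G).
\]
Since $\Phi(p)\le CR^{-2}$, it remains to prove $\epsilon\ge\Phi(p)-C\delta R^{-2}$. This takes four steps.

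i) \emph{Confining the mark.} Let $\chi$ be the normalized product of sines supported on a cube of side $s$. The squares of its translates $\chi_y$ sum to one. The IMS localization formula \cite{CFKS} gives $\sum_y\cE(\chi_y\psi)\le\cE(\psi)+Cs^{-2}\|\psi\|^2$, and $\cW$ commutes with $\chi_y$. At a cost $Cs^{-2}$ we may therefore assume that $\psi_x=0$ outside a cube $\Gamma$ of side $s$.

Divide $\Gamma$ into cells $Q$ of side $r$, and each cell into blocks $B$ of side $\ell$. The commuting operators
\[
\rho_Q=(\ell/r)^d\sum_{B\subset Q}(1-\Pi_B)
\]
measure the fraction of nonsymmetric blocks in each cell. Apply Eq.~(\ref{cost}) with $A=\Lambda\setminus x$ to the blocks that do not contain $x$. The remaining $\Pi_B$ vanishes on $\cF_x$, and $G_{\Lambda\setminus x}\ge G$. Since $Js^d/\ell\le C\delta R^{-2}$, we obtain
\begin{equation}
\cW\ge p\,r^d\sum_Q(1-\rho_Q)-C\delta R^{-2}.
\label{potential}
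\end{equation}

ii) \emph{Fixing the cavity.} The state may be a superposition of different cavities, so we also localize in the variables $\rho_Q$. Let $\theta(\rho)$ equal $0$ for $\rho\le\delta$ and $\pi/2$ for $\rho\ge2\delta$, and be linear in between. For each union of cells $\Omega$ define
\[
F_\Omega=\prod_{Q\subset\Omega}\cos\theta(\rho_Q)\prod_{Q\not\subset\Omega}\sin\theta(\rho_Q),
\qquad\text{so that}\quad\sum_\Omega F_\Omega^2=1 .
\]
A hop $V_{yx}$ commutes with all but at most two of the $\Pi_B$. Split it into at most 16 pieces, according to the values of these two projectors before and after the hop. On each piece at most two of the $\rho_Q$ change, to values $\rho'_Q$ with $|\rho'_Q-\rho_Q|\le2(\ell/r)^d$. In $V_{yx}-\sum_\Omega F_\Omega V_{yx}F_\Omega$, that piece is multiplied by
\[
1-\prod_Q\cos\big[\theta(\rho'_Q)-\theta(\rho_Q)\big].
\]
This factor has norm at most $C\delta^{-2}(\ell/r)^{2d}$, which is at most $C\delta R^{-2}$ because $d\ge2$. Hence $\sum_\Omega\cE(F_\Omega\psi)\le\cE(\psi)+C\delta R^{-2}\|\psi\|^2$.

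The right side of Eq.~(\ref{potential}) commutes with $F_\Omega$. On the range of $F_\Omega$ we have $\rho_Q\le2\delta$ for cells in $\Omega$, and $\rho_Q\ge\delta$ for the other cells. There are therefore a set $\Omega$ and a unit vector $\phi$ in that range such that
\begin{equation}
\epsilon\ge(1-\alpha)\,\cE(\phi)+(1-2\delta)\,p\,|\Omega|-C\delta R^{-2}.
\label{frozen}
\end{equation}
We may assume $\cE(\phi)\le CR^{-2}$, since otherwise the claim already follows.

iii) \emph{Keeping the mark in the cavity.} Let $w=\sum_{x\notin\Omega}\|\phi_x\|^2$. We bound $w$ by an averaging argument like the two-block estimate for hydrodynamic limits \cite{GPV}. For any block,
\begin{equation}
1-\Pi_B\le\ell^2\sum_{e\subset B}K_e .
\label{blockgap}
\end{equation}
Indeed, the sum commutes with every $q_y$, and it is at least $1$ when some site of $B$ is singly occupied. On paired states it is the ferromagnetic Heisenberg Hamiltonian $\sum_e(1-{\rm swap}_e)/2$. Its kernel there is the range of $\Pi_B$, and its gap equals the one-magnon gap $1-\cos(\pi/\ell)\ge2/\ell^2$ \cite{CLR}.

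Apply Eq.~(\ref{blockgap}) to all blocks of the cell $Q(x)$ containing $x$, except the block that contains $x$. The bonds involved have at most $Cr^d$ positions relative to $x$, all within $dr$ steps of it. Lemma 1 then gives
\[
\delta w\le\sum_x\langle\phi_x,\rho_{Q(x)}\phi_x\rangle
\le(\ell/r)^d+C\ell^{d+2}r^2\,\cE(\phi)
\le C\big[R^{-7/4}+\delta^{(d+2)(d+3)}\big].
\]
In particular $w\le C\delta^{d+3}$.

iv) \emph{Optimizing the shape.} The function $u(x)=\|\phi_x\|$ satisfies $\sum_{\langle xy\rangle}[u(x)-u(y)]^2\le\cE(\phi)$. Let $f$ be its multilinear interpolation to $\mathbb R^d$. Let $\Omega^+$ be the set of points at sup-norm distance less than $1$ from $\Omega$, so that $|\Omega^+|\le(1+1/r)^d|\Omega|$. Then
\[
\int|\nabla f|^2\le\cE(\phi),\qquad
\int_{\mathbb R^d\setminus\Omega^+}f^2\le w,\qquad
\int f^2\ge1-\cE(\phi)/6 .
\]
The first two bounds follow from Jensen's inequality. The third holds because interpolation multiplies the weight of the Fourier mode $\mathbf k$ by $\prod_i[1-(1-\cos k_i)/3]$.

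Put $g=\max(f-f_0,0)$ with $f_0=\delta(s+1)^{-d/2}$. Restricting to $\Omega^+$ shows that $\|g\|_2\ge1-C\delta$. By Chebyshev's inequality, the set where $g>0$ has volume
\[
v\le|\Omega^+|+w/f_0^2\le(1+C\delta)|\Omega|+C\delta R^d .
\]
The Faber--Krahn inequality states that $\int|\nabla g|^2\ge\lambda_dv^{-2/d}\int g^2$. Hence $\cE(\phi)\ge(1-C\delta)\lambda_dv^{-2/d}$. Insert these two bounds in Eq.~(\ref{frozen}), and use $\alpha\le\delta$ and $pR^d\le CR^{-2}$. The result is
\[
\epsilon\ge(1-C\delta)\big(\lambda_dv^{-2/d}+pv\big)-C\delta R^{-2}\ge\Phi(p)-C\delta R^{-2},
\]
which completes the proof of Eq.~(\ref{goal}). $\square$

\medskip
We can now compare the binding energy at finite density with that of an isolated pair.

\medskip
\noindent\textbf{Corollary.} \emph{For every $0<n_0\le1$ there is $c_0>0$ such that, for all sufficiently large $U/t$, all $L\ge U/t$, and all densities $n_0\le n\le2-n_0$,}
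\begin{equation}
c_0\,t\,(t/U)^\nu\le\Delta-\Delta_0\le Ct\,(t/U)^\nu .
\label{increase}
\end{equation}

\emph{Proof.} Write $-2\mu=U+Jh$ with $h\ge0$. Convexity gives $p(-U/2)\ge p(\mu)+nJh/2$, so $h\le C/n_0$. By Eqs.~(\ref{Delta0}) and (\ref{main}) and Lemma 3, it suffices to show that $p/J$ stays away from zero.

On a fixed cube, second-order degenerate perturbation theory shows that $G_B/J$ tends to the lowest eigenvalue of
\begin{equation}
-\sum_eK_e+h\sum_xD_x
\label{heis}
\end{equation}
on paired states. This is the Heisenberg antiferromagnet in a field. Let $-\hat p(h)$ be its ground energy per site in infinite volume. By Eq.~(\ref{tile}), $p/J\to\hat p(h)$ as $U/t\to\infty$, uniformly for bounded $h$. A product state with pair density $\xi$ and alternating signs has energy $h\xi-2d\xi(1-\xi)$ per site. Hence
\begin{equation}
\hat p(h)\ge(2d-h)^2/(8d)\qquad(0\le h\le2d).
\label{product}
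\end{equation}

We also need $\hat p(2d-\eta)=o(\eta)$ as $\eta\downarrow0$. At $h=2d-\eta$, the operator (\ref{heis}) on the torus equals $\sum_{\langle xy\rangle}(D_x+D_y-K_{xy})-\eta\sum_xD_x$. Each bond term is nonnegative, so we may keep only the bonds inside the cubes of a tiling with any fixed side $\ell$. Consider a zero mode of the bond terms in one cube. Its amplitude changes sign when a pair moves by one step, and vanishes when two pairs are adjacent. It therefore contains at most one pair. For small enough $\eta$ each cube thus contributes at least $-\eta$, and $\hat p(2d-\eta)\le\eta/\ell^d$. Since $\ell$ is arbitrary, the claim follows.

Now suppose that $p/J\to0$ along a sequence with $U/t\to\infty$, $n\ge n_0$, and $h\to h_*$. Equation (\ref{product}) forces $h_*\ge2d$. Convexity then gives $\hat p(2d-\eta)\ge n_0\eta/2$, a contradiction. $\square$

\medskip
Several consequences follow.

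i) The pair level $2\mu$ does rise with density, as found in Ref.~\cite{KKK}, but only by $O(J)$. The one-fermion threshold rises by the much larger amount $\Phi(p)$. Since $p$ is nondecreasing in $n$, so is the leading term of $\Delta-\Delta_0$, up to half filling.

ii) The trend depends on dimension. On a chain there are no plaquettes and Lemma 1 fails. The exact solution there gives a small decrease at large $U$, from $U-4t+8t^2/U$ at $n=0$ to $U-4t+8\ln2\,t^2/U$ at $n=1$ \cite{LiebWu}.

iii) At $\mu=-U/2$, a particle-hole transformation of one spin species \cite{Shiba} turns $\Delta$ into the Mott gap of the half-filled repulsive model. On the square lattice $\lambda_2=\pi j_0^2$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Both gaps therefore equal
\begin{equation}
U-8t+\Big[8j_0\sqrt{\pi\hat p(0)}+o(1)\Big]\,t\sqrt{t/U}.
\label{mott}
\end{equation}
Here $\hat p(0)=1/2-e_H$, and $e_H$ is the ground energy per site of the Heisenberg antiferromagnet with unit exchange. Equation (\ref{product}) shows that the coefficient exceeds $34$. The published Monte Carlo value $e_H=-0.6694$ \cite{Sandvik} makes it $36.9$. This is the polaron energy $-4t+9.2\sqrt{Jt}$ per carrier of Ref.~\cite{WA}, now derived in the full Hubbard model.

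iv) Adding a fermion to a ground state, or removing one, changes the parity of $N$. The zero-temperature density of states therefore vanishes for $|\omega|<\Delta/2$, with $\omega$ measured from $\mu$. By Eq.~(\ref{increase}), this empty window is wider at finite density than in the dilute limit.

In conclusion, we have obtained the leading density dependence of the pair binding energy in the strongly attractive Hubbard model, with its exact coefficient, in every dimension $d\ge2$. The binding energy exceeds that of an isolated pair, so the decrease proposed in Ref.~\cite{KKK} is not a general property of the model. The results concern ground states at large $U/t$, and the constants have not been optimized. Grover's bound remains valid at much weaker coupling than ours, and numerical work suggests that the cavity forms only for $J/t\lesssim0.03$ \cite{WA}. The theorems do not decide what happens at $U=8t$ and temperature $t$. A proof at such intermediate couplings remains open.

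\end{document}
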